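# Stone duality over arbitrary rings and for condensed anima

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gregoric proved that condensed sets embed fully faithfully into fpqc sheaves over a field. We determine exactly the base rings over which this holds. They include $\mathbf Z$ and every connected Noetherian ring. We then show that his embedding extends to a fully faithful, left exact embedding of all condensed anima into fpqc stacks if and only if the field is separably closed. A one-dimensional example shows that the two generalizations cannot be combined.

## 1. Introduction

For a ring $A$, write $\pi_0A$ for the profinite set of connected components of $\operatorname{Spec}A$. Fix a base ring $R$. For a condensed anima $X$ and a topology $\tau$ on affine $R$-schemes, let $X_\tau$ be the $\tau$-sheafification of $A\mapsto X(\pi_0A)$. Unless stated otherwise, sheaves are hypercomplete sheaves of anima.

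### Previously known results

Gregoric [G, Theorem C] proved that, over a field $k$, the functor $X\mapsto X_{\rm fpqc}$ on condensed *sets* is fully faithful and preserves colimits and finite limits. He asked whether it is fully faithful on condensed anima, and noted that this would embed pro-$\pi$-finite anima into fpqc stacks [G, §4.2].

Lahoti and Manam [LM] proved full faithfulness over suitable rings $R$ for compactly generated Hausdorff spaces over $\pi_0R$. Haine, Holzschuh and Wolf [HHW] proved arc-descent for constant $\pi$-finite coefficients. Haine, Holzschuh, Lara, Mair, Martini and Wolf [H+] proved integral hyperdescent for pro-étale sheaves. Descent along v-covers for *étale* sheaves of sets is classical; see [Ry]. I know of no earlier full faithfulness theorem in this setting for all condensed sets over a general ring, or for all condensed anima.

### New results

**Theorem A.** *Let $R$ be any ring.*

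1. *Pullback from pro-étale sheaves of sets on $\operatorname{Spec}R$ to fpqc sheaves of sets over $R$ is fully faithful. It preserves colimits and all small limits, and its values are v-sheaves.*
2. *The functor $X\mapsto X_{\rm fpqc}$ is fully faithful on condensed sets if and only if $R\neq0$ and there is an $N$ such that any two primes of $R$ are the ends of a sequence $\mathfrak p_0,\dots,\mathfrak p_N$ of primes in which consecutive terms are comparable under inclusion.*

The condition in (2) holds for all domains, all local rings and all connected Noetherian rings. It fails for the connected ring $C([0,1],\mathbf R)$, in which each prime lies in a unique maximal ideal.

For anima we use a refinement $\Pi$ of the fpqc topology, obtained by adding the covers
$$A\longrightarrow\prod_{\mathfrak m\text{ maximal}}A_{\mathfrak m}.$$
These maps are already faithfully flat when $A$ is coherent. The topology $\Pi$ is subcanonical and coarser than the v-topology. It is defined in §2, where we also fix what "topology" means.

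**Theorem B.** *Let $k$ be a field.*

1. *Let $\tau$ be a topology containing $\Pi$. If $k$ is imperfect, assume that $\tau$ contains the v-topology. Then pullback $\mathrm{Sh}(k_{\text{proét}})\to\mathrm{Sh}_\tau(k)$ is fully faithful, and preserves colimits and all small limits.*
2. *Gregoric's embedding of condensed sets extends to a fully faithful, left exact functor $\mathrm{Cond}(\mathrm{Ani})\to\mathrm{Sh}_{\rm fpqc}(k)$ if and only if $k$ is separably closed. In that case $X\mapsto X_v$ is such an extension. So is $X\mapsto X_\Pi$ if $k$ is algebraically closed.*

Part (2) answers Gregoric's question negatively for every field that is not separably closed. For the unrefined functor $X\mapsto X_{\rm fpqc}$ we also prove the following positive result.

**Theorem C.** *For any field $k$, pullback $\mathrm{Sh}(k_{\text{proét}})\to\mathrm{Sh}_{\rm fpqc}(k)$ is fully faithful on $2$-truncated objects. If $k$ is separably closed and $X,Y$ are condensed anima, then*
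$$\operatorname{Map}(X,Y)\to\operatorname{Map}(X_{\rm fpqc},Y_{\rm fpqc})$$
*has a natural retraction. It is an equivalence in each of the following cases.*

- *(a) $Y$ lies in the closure under small limits of the $2$-truncated condensed anima and the $\pi$-finite anima.*
- *(b) $X$ is a discrete anima.*

By (a) and [BH, Example 3.3.10], pro-$\pi$-finite anima embed fully faithfully into fpqc stacks over a separably closed field. This is the consequence sought in [G].

The last theorem shows that "sets" cannot be replaced by "groupoids" in Theorem A. It also shows that fields cannot be replaced by arbitrary rings of dimension one in Theorems B(1) and C.

**Theorem D.** *There is a strictly henselian local domain $A$ of Krull dimension one such that $H^1_\tau(\operatorname{Spec}A,\mathbf R_\tau)\ne0$ for every topology $\tau$ between fpqc and v. Here $\mathbf R$ is the condensed group of real numbers. Hence, over $A$, pullback to $\tau$-sheaves is not fully faithful on $1$-truncated condensed anima or on $1$-truncated pro-étale sheaves.*

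**What is not proved.** Over a separably closed field, I do not decide whether the unrefined functor $X\mapsto X_{\rm fpqc}$ is fully faithful outside the cases in Theorem C.

**Sources of the methods.** The proof of Theorem A follows Gregoric's strategy, with his "pearl" replaced by the henselization functor of Bhatt and Scholze [BS]. Lahoti and Manam also use w-local rings in this context. Theorem B uses a general position argument of the kind familiar from Suslin's work on homological stability, together with standard facts on ultrapowers. The example in Theorem D is in the spirit of Nagata's analytically reducible normal rings.

## 2. Preliminaries

Fix a strongly inaccessible cardinal $\kappa$. "Small" means of size less than $\kappa$, and all rings and profinite sets are small. The categories in [G] are filtered unions over $\kappa$, so our full faithfulness statements apply to them.

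We regard presheaves on affine schemes as covariant functors on rings, and put $h^A=\operatorname{Hom}(A,-)$. A *local equivalence* is a map of presheaves inverted by sheafification. Equivalently, the map and all its iterated diagonals are locally surjective on $\pi_0$ [HTT, §6.5]. Sheafification commutes with restriction from $R$-algebras to $R'$-algebras, so we omit the base from the notation $X_\tau$.

### Topologies

By a *topology* we mean a class of ring maps, called covers, such that:

- every faithfully flat map is a cover, and every cover is surjective on spectra;
- covers are stable under composition, base change and finite products;
- if $A\to B_i$ is a small family of covers, then $A\to\bigotimes_AB_i$ is a cover.

A finite family $(A\to B_i)$ is declared covering if $A\to\prod B_i$ is a cover.

Examples are the faithfully flat maps, the universally injective maps, and the v-covers. Recall that $A\to B$ is a v-cover if every map from $A$ to a valuation ring extends to $B$ after a faithfully flat extension of valuation rings.

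Let $\Pi$ be the smallest topology containing all the maps $A\to\prod_{\mathfrak m}A_{\mathfrak m}$. These maps are universally injective, so $\Pi$ is subcanonical. They are v-covers, because a map from $A$ to a local ring factors through some $A_{\mathfrak m}$. Thus $\mathrm{fpqc}\subseteq\Pi\subseteq v$.

**Lemma 1.** *For any topology, sheafification commutes with small limits of presheaves that preserve finite products of rings.*

*Proof.* Sheafification is left exact, so it suffices to show that a small product of local equivalences between such presheaves is a local equivalence. Iterated diagonals commute with products, so we need only treat local surjectivity. Suppose each $G_i\to F_i$ is locally surjective, and let $(s_i)\in\prod F_i(A)$. Each $s_i$ lifts over a single cover $A\to B_i$, since the presheaves preserve finite products. Then $(s_i)$ lifts over $\bigotimes_AB_i$. ∎

### Henselization

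Call a ring $W$ *acyclic* if every faithfully flat étale $W$-algebra has a retraction onto $W$. Any product of strictly henselian local rings is acyclic. The ring $W$ is *w-contractible* if the same holds for faithfully flat ind-étale algebras. We use the following facts from [BS, §2].

- Every ring has a faithfully flat ind-étale map to a w-contractible ring.
- Strictly henselian local rings are w-contractible. The connected components of a w-contractible affine scheme are local schemes.
- If $W$ is w-contractible and $S\to\pi_0W$ is a map of profinite sets, then $W_S=W\otimes_{C(\pi_0W,\mathbf Z)}C(S,\mathbf Z)$ has $\pi_0W_S=S$. It is w-contractible if $S$ is extremally disconnected.

The inclusion of ind-étale $A$-algebras into all $A$-algebras has a right adjoint $\operatorname{Hens}_A$ [BS, §2.2]. Explicitly, $\operatorname{Hens}_AW$ is the colimit of all étale $A$-algebras equipped with an $A$-algebra map to $W$. It is functorial in the arrow $A\to W$.

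**Lemma 2.** *Let $H=\operatorname{Hens}_AW$.*

1. *For $E$ ind-étale over $H$, we have $\operatorname{Hom}_H(E,H)=\operatorname{Hom}_H(E,W)$. In particular, $\pi_0H=\pi_0W$.*
2. *If $W$ is acyclic or w-contractible, then so is $H$. In either case every maximal ideal of $H$ is the preimage of a maximal ideal of $W$.*
3. *For $R\to A$, we have $\operatorname{Hens}_RH=\operatorname{Hens}_RW$.*

*Proof.* For (1), apply the adjunction to the ind-étale $A$-algebras $E$ and $H$. Taking $E=H\times H$ identifies the idempotents. The first assertion of (2) follows from (1).

Suppose $W$ is acyclic and $f_1,\dots,f_n\in H$ generate the unit ideal of $W$. Then $\prod H[1/f_i]$ has an $H$-algebra map to $W$, hence to $H$. So the $f_i$ generate the unit ideal of $H$. This proves the rest of (2).

For (3), apply the adjunction to $E\otimes_RA$ with $E$ étale over $R$. ∎

We take $R_{\text{proét}}$ to be the site of ind-étale $R$-algebras with finite, jointly faithfully flat families as covers. For a sheaf $P$ on it, put
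$$G_P(W)=P(\operatorname{Hens}_RW),$$
and let $P_\tau$ be the $\tau$-sheafification of $G_P$. Since $G_P$ is the left Kan extension of $P$, the pullback functor $P\mapsto P_\tau$ is left adjoint to restriction.

Likewise, $X\mapsto X_\tau$ is left adjoint to $F\mapsto F(C(-,R))$, and it factors through $\mathrm{Sh}(R_{\text{proét}})$. Both pullback functors preserve small limits, by Lemma 1. This proves the assertions about limits and colimits in Theorems A and B.

## 3. Proof of Theorem A

### Part (1)

Let $P$ be a sheaf of sets on $R_{\text{proét}}$. Let $F$ be the sheafification of $G_P$, on all $R$-algebras, for finite jointly faithfully flat *ind-étale* families. Then $F$ restricts to $P$, and $F(W)=G_P(W)$ for w-contractible $W$.

We show that $F$ is a v-sheaf. It follows that
$$P_\tau=F\quad\text{for every }\tau\subseteq v.\tag{1}$$
The unit of the adjunction is then an isomorphism, which is full faithfulness.

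Every v-cover can be followed by a faithfully flat ind-étale map to a w-contractible ring. So it suffices to show that
$$F(A)\to F(B)\rightrightarrows F(B\otimes_AB)$$
is an equalizer when $A\to B$ is a v-cover and $B$ is w-contractible.

Choose a faithfully flat ind-étale map $B\otimes_AB\to B'$ with $B'$ w-contractible. Put $H=\operatorname{Hens}_AB$ and $H'=\operatorname{Hens}_AB'$. By Lemma 2, $F(H)=F(B)$ and $F(H')=F(B')$. The map $A\to H$ is faithfully flat and ind-étale, so $F(A)\to F(B)$ is injective.

Let $s\in F(H)=F(B)$ lie in the equalizer. Its two pullbacks to $H'$ agree. We must show that its two pullbacks to $H\otimes_AH$ agree.

Write $Z,V,U,U'$ for the spectra of $A,B,H,H'$. Let $D\subseteq|U\times_ZU|$ be the set of generizations of points in the image of $V\times_ZV$. It is symmetric. It lies in the image of $U'\to U\times_ZU$, because this map is flat and its image contains that of $V\times_ZV$. A field-valued point $(u,u')$ of $U\times_ZU$ lies in the image of $V\times_ZV$ whenever $u$ and $u'$ both lie in the image of $V$.

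*Claim.* Let $u$ be a field-valued point of $U$. After extending the field, there is a point $u'$ in the image of $V$, over the same point of $Z$, with $(u,u')\in D$.

To see this, extend $u$ to a map $g:\operatorname{Spec}O\to U$ from a valuation ring, sending the closed point to a closed point of $U$. After enlarging $O$, the composite $\operatorname{Spec}O\to Z$ lifts to $V$. This gives a second map $g':\operatorname{Spec}O\to U$ over $Z$. Closed points of $U$ lie in the image of $V$ by Lemma 2(2). So $(g,g')$ sends the closed point into the image of $V\times_ZV$, and therefore sends the generic point into $D$. This proves the claim.

Now let $(u_1,u_2)$ be any field-valued point of $U\times_ZU$. The claim gives $u_1',u_2'$ such that $(u_1,u_1')$, $(u_1',u_2')$ and $(u_2',u_2)$ all lie in $D$. Hence the endpoint map
$$U'\times_UU'\times_UU'\longrightarrow U\times_ZU$$
is surjective. It is thus a faithfully flat ind-étale cover, and the two pullbacks of $s$ agree on it. They therefore agree on $U\times_ZU$. ∎

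### Part (2)

Choose faithfully flat ind-étale maps $R\to W_0$ and $W_0\otimes_RW_0\to W_1$ with w-contractible targets. Put $S_i=\pi_0W_i$, and let $Q$ be the coequalizer of $S_1\rightrightarrows S_0$ in condensed sets. This is the condensed set of components studied in [H+].

Let $Y$ be a condensed set and $W$ a w-contractible $R$-algebra. By (1) and Lemma 2, $Y_{\rm fpqc}(W)=Y(\pi_0W)$. It follows that $Y_{\rm fpqc}(W_S)=Y(S)$ for every profinite set $S$ over $\pi_0W$: both sides are sheaves in $S$, and they agree for extremally disconnected $S$. Since $C(T,W)=W_{T\times\pi_0W}$, we obtain
$$Y_{\rm fpqc}(C(T,R))=\operatorname{Eq}\big(Y(T\times S_0)\rightrightarrows Y(T\times S_1)\big)=\operatorname{Hom}(T\times Q,Y).$$
So the unit is an isomorphism for all $Y$ if and only if $Q=*$.

Let $E\subseteq S_0\times S_0$ be the image of $S_1$. It consists of the pairs of components of $\operatorname{Spec}W_0$ whose images in $\operatorname{Spec}R$ meet. In particular it is reflexive and symmetric. The condensed equivalence relation it generates is the increasing union of the closed relations $E^{\circ n}$. Since $S_0\times S_0$ is a quasicompact condensed set, $Q=*$ if and only if $S_0\neq\emptyset$ and $E^{\circ n}=S_0\times S_0$ for some $n$.

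Each component $t\in S_0$ is local and flat over $R$. Its image in $\operatorname{Spec}R$ is therefore the set of all primes contained in a certain prime $\mathfrak q_t$. These images cover $\operatorname{Spec}R$. So if $E^{\circ n}$ is everything, the condition of the theorem holds with $N=2n+2$.

Conversely, suppose the condition holds for some $N\geq1$. Given $t,t'\in S_0$, join $\mathfrak q_t$ to $\mathfrak q_{t'}$ by $\mathfrak p_0,\dots,\mathfrak p_N$. Choose $t_i$ with $\mathfrak p_i\subseteq\mathfrak q_{t_i}$, taking $t_0=t$ and $t_N=t'$. The smaller of $\mathfrak p_i$ and $\mathfrak p_{i+1}$ lies in the images of both $t_i$ and $t_{i+1}$. Hence $(t,t')\in E^{\circ N}$. ∎

## 4. A comparison criterion

Čech nerves of maps between zero-dimensional rings are usually not zero-dimensional. We replace them by the following diagrams.

Let $\mathcal C$ be a class of rings. For a faithfully flat map $A\to C$ with $A,C\in\mathcal C$, let $\mathcal R=\mathcal R(A,C)$ be the full subcategory of $A$-algebras $B\in\mathcal C$ that admit an $A$-algebra map from $C$. That map is not part of the data.

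**Lemma 3.** *Let $\tau$ be a topology, and assume the following.*

- *(i) For every $A\in\mathcal C$ and every $\tau$-cover $A\to D$, there is a map $D\to C$ with $C\in\mathcal C$ faithfully flat over $A$.*
- *(ii) For every $\mathcal R(A,C)$, the map of presheaves $\operatorname{colim}_{B\in\mathcal R^{\rm op}}h^B\to h^A$ is a $\tau$-local equivalence.*
- *(iii) For every $\mathcal R(A,C)$, the map $\operatorname{colim}_{B\in\mathcal R^{\rm op}}\pi_0B\to\pi_0A$ is an equivalence of condensed anima.*

*Then $X(\pi_0A)\to X_\tau(A)$ is an equivalence for every condensed anima $X$ and every $A\in\mathcal C$.*

*Proof.* Call a presheaf $F$ *good* if it preserves finite products and $F(A)=\lim_{B\in\mathcal R}F(B)$ for every $\mathcal R(A,C)$. Good presheaves are closed under limits. The sheaf $X_\tau$ is good by (ii), and $X\circ\pi_0$ is good by (iii).

We show by induction on $m\geq-2$ that an $m$-truncated local equivalence $u:G\to F$ of good presheaves is an equivalence on $\mathcal C$. The case $m=-2$ is trivial. For larger $m$, apply the inductive hypothesis to the diagonal $G\to G\times_FG$. It shows that $u$ is a monomorphism on $\mathcal C$.

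Let $A\in\mathcal C$ and $s\in F(A)$. By (i), $s$ lifts to $G(C)$ for some faithfully flat $A\to C$ in $\mathcal C$. So for each $B\in\mathcal R(A,C)$, the fibre of $G(B)\to F(B)$ over $s$ is nonempty, hence contractible. The fibre at $A$ is the limit of these fibres, and so is contractible.

This proves the lemma for truncated $X$. In general $X$ is the limit of its Postnikov tower, as one sees on extremally disconnected sets. The result then follows from Lemma 1. ∎

We will check (ii) as follows. The fibre of $\operatorname{colim}h^B(W)\to h^A(W)$ over a given map $A\to W$ is the classifying anima of $\mathcal R_{/W}$, the category of factorizations $A\to B\to W$ with $B\in\mathcal R$. So it suffices to prove:

> (∗) For every $A$-algebra $W$ and every small subcategory $J\subseteq\mathcal R_{/W}$, there is a cover $W\to W'$ such that $\mathcal R_{/W'}$ is nonempty and $J\to\mathcal R_{/W'}$ is joined to a constant functor by natural transformations.

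Indeed, (∗) says that the fibres are locally nonempty and that every sphere in a fibre is locally null-homotopic. The same test applies to (iii), on the site of profinite sets.

Let $\mathcal Z$ be the class of absolutely flat rings with algebraically closed residue fields. Equivalently, these are the absolutely flat rings in which every nonconstant monic polynomial has a root. So $\mathcal Z$ is closed under products and ultraproducts. We write $A^{\mathfrak u}$ for the ultrapower of $A$ along an ultrafilter $\mathfrak u$.

**Lemma 4.** *If $A\in\mathcal Z$ and $A\to C$ is surjective on spectra, then there is an $A$-algebra map $C\to A^{\mathfrak u}$ for some ultrafilter $\mathfrak u$ on a small set.*

*Proof.* Write $C$ as a directed colimit of finitely presented $A$-algebras $C_i$, for $i\in I$. By the Nullstellensatz, $\operatorname{Spec}C_i$ has a section over each local ring of $A$. These sections spread out to clopen neighbourhoods. Passing to a finite disjoint refinement gives a retraction $r_i:C_i\to A$.

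Choose an ultrafilter $\mathfrak u$ on $I$ containing every set $\{j:j\geq i\}$. The maps $C_i\to A^{\mathfrak u}$ given by $c\mapsto(r_j(c))_{j\geq i}$ are compatible, and define the required map. ∎

## 5. Two applications of the criterion

**Proposition 5.** *If $\tau\supseteq\Pi$, then $X(\pi_0A)\simeq X_\tau(A)$ for every condensed anima $X$ and every $A\in\mathcal Z$.*

*Proof.* We apply Lemma 3 with $\mathcal C=\mathcal Z$.

**Condition (i).** Let $C$ be the product of algebraic closures of all the residue fields of $D$. Then $A\to C$ is surjective on spectra. It is flat because $A$ is absolutely flat.

**Condition (ii).** Fix $A\to W$. Let $W_j$ run through the localizations of $W$ at its maximal ideals, and let $l_j$ be the residue field of $W_j$.

A map from an absolutely flat ring to a local ring factors through a residue field of the source. So the image $A_j$ of $A$ in $W_j$ is an algebraically closed field. The same holds for the image $B_j$ of any $B\in\mathcal R_{/W}$. Choose a residue field $C_j$ of $C$ lying over $A_j$.

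The ring $l_j\otimes_{A_j}C_j$ is a domain. Let $\Omega_j$ be a strict henselization of $W_j\otimes_{A_j}C_j$ at the kernel of its map to this domain. Then $W_j\to\Omega_j$ is local. In the residue field $\omega_j$ of $\Omega_j$, the fields $l_j$ and $C_j$ are linearly disjoint over $A_j$. Hence so are $B_j$ and $C_j$, for every $B\in\mathcal R_{/W}$.

Write $\widehat A,\widehat B,\widehat C,\widehat W,\Omega$ for the products over $j$ of $A_j,B_j,C_j,W_j,\Omega_j$. Put
$$W'=\operatorname{Hens}_{\widehat W\otimes_{\widehat A}\widehat C}(\Omega),\qquad \Phi(B)=\operatorname{Hens}_{\widehat B\otimes_{\widehat A}\widehat C}(\Omega).$$

The map $\widehat W\to W'$ is flat, because $\widehat A$ is absolutely flat. Since each $W_j\to\Omega_j$ is local, finitely many elements of $\widehat W$ that generate the unit ideal of $\Omega$ already generate that of $\widehat W$. So $\widehat W\to W'$ is faithfully flat, and $W\to W'$ is a $\Pi$-cover.

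We claim that $\Phi(B)\in\mathcal Z$. Let $\mathfrak n$ be a maximal ideal of $\Phi(B)$. Maximal ideals of a product of local rings correspond to ultrafilters on the index set. As $\Omega$ is acyclic, Lemma 2(2) shows that $\mathfrak n$ is the kernel of the map to an ultraproduct $\omega_{\mathfrak u}$ of the $\omega_j$.

Write $A_{\mathfrak u},B_{\mathfrak u},C_{\mathfrak u}$ for the corresponding ultraproducts. The map $\widehat B\otimes_{\widehat A}\widehat C\to\omega_{\mathfrak u}$ factors through the localization $B_{\mathfrak u}\otimes_{A_{\mathfrak u}}C_{\mathfrak u}$. This localization injects into $\omega_{\mathfrak u}$, since linear disjointness passes to ultraproducts. So the local ring of $\widehat B\otimes_{\widehat A}\widehat C$ under $\mathfrak n$ is the compositum $B_{\mathfrak u}C_{\mathfrak u}$, which is a perfect field.

The local ring $\Phi(B)_{\mathfrak n}$ is ind-étale over this field, so it too is a perfect field. Thus $\Phi(B)$ is absolutely flat with perfect residue fields. It is also acyclic, by Lemma 2(2). A nonconstant monic separable polynomial over a residue field spreads out to a finite étale cover of a clopen neighbourhood, and so has a root by acyclicity. The residue fields are therefore algebraically closed, proving the claim.

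The construction $\Phi$ is functorial on $\mathcal R_{/W}$, and there are natural maps
$$B\longrightarrow\Phi(B)\longleftarrow C$$
in $\mathcal R_{/W'}$. This proves (∗).

**Condition (iii).** A map $T\to\pi_0A$ from a profinite set is a map of Boolean algebras $\alpha:\operatorname{Idem}A\to\Lambda$, where $\Lambda$ is the algebra of clopen subsets of $T$. The fibre of the presheaf colimit over $\alpha$ is the classifying anima of the category of pairs $(B,\beta)$, where $B\in\mathcal R$ and $\beta:\operatorname{Idem}B\to\Lambda$ extends $\alpha$.

Choose $\mathfrak u$ as in Lemma 4. Then $A^{\mathfrak u}$ and every $B^{\mathfrak u}$ belong to $\mathcal R$, and $\operatorname{Idem}(B^{\mathfrak u})=(\operatorname{Idem}B)^{\mathfrak u}$. The diagonal $\delta:\Lambda\to\Lambda^{\mathfrak u}$ is injective, so it corresponds to a surjection $T'\to T$ of profinite sets. Over $T'$ there are natural maps
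$$(B,\delta\beta)\longrightarrow(B^{\mathfrak u},\beta^{\mathfrak u})\longleftarrow(A^{\mathfrak u},\alpha^{\mathfrak u}).$$
This is the analogue of (∗), and proves (iii). ∎

For a single point, the extra covers in $\Pi$ are not needed.

**Proposition 6.** *Let $A$ be a zero-dimensional local ring with separably closed residue field. Then $X(*)\simeq X_{\rm fpqc}(A)$ for every condensed anima $X$.*

*Proof.* Apply Lemma 3 to the class $\mathcal C$ of all such rings. For (i), take a strict henselization of $D$ at a minimal prime.

For $B\in\mathcal C$, let $\overline B$ be the perfect closure of its residue field. This is an algebraically closed field, functorial in $B$. Every map from $B$ to an algebraically closed field extends uniquely to $\overline B$.

Fix $\mathcal R(A,C)$. By Lemma 4, choose an $\overline A$-embedding $\overline C\to\overline A^{\mathfrak u}$. For $B\in\mathcal R$ we obtain natural maps
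$$B\otimes_AC\longrightarrow\overline B\otimes_{\overline A}\overline C\longrightarrow\overline B^{\mathfrak u}.$$
The first is surjective on spectra, by the extension property just stated. The second is injective, because $\overline B$ and $\overline A^{\mathfrak u}$ are linearly disjoint over $\overline A$. So the kernel of the composite is the unique minimal prime of $B\otimes_AC$.

Let $\Phi(B)$ be the strict henselization of $B\otimes_AC$ at this geometric point. Then $\Phi$ is an endofunctor of $\mathcal R$, with natural maps $B\to\Phi(B)\leftarrow C$. Hence $\mathcal R$ is weakly contractible. This gives (iii), since each $\pi_0B$ is a point.

To prove (∗), let $J\subseteq\mathcal R_{/W}$ be small. Put $D=W\otimes_AC$, and form the colimit of $D$-algebras
$$W'=\operatorname*{colim}_{B\in J}\ \Phi(B)\otimes_{B\otimes_AC}D.$$
Ind-étale $D$-algebras are closed under small colimits. So $W'$ is ind-étale over $D$, and thus flat over $W$.

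Let $W\to\Omega$ be a map to an algebraically closed field. It induces compatible maps $\Phi(B)\to\overline B^{\mathfrak u}\to\Omega^{\mathfrak u}$ for $B\in J$. Together with $C\to\overline A^{\mathfrak u}\to\Omega^{\mathfrak u}$, it also induces a map $D\to\Omega^{\mathfrak u}$. These maps agree on each $B\otimes_AC$, so they define $W'\to\Omega^{\mathfrak u}$ extending $W\to\Omega\to\Omega^{\mathfrak u}$.

Hence $W\to W'$ is faithfully flat. The maps $B\to\Phi(B)\leftarrow C$ lie over $W'$, which proves (∗). ∎

## 6. Proofs of Theorems B and C

Let $k^s\subseteq\bar k$ be separable and algebraic closures of $k$, and let $P\in\mathrm{Sh}(k_{\text{proét}})$. Whether the unit $P\to P_\tau|_{k_{\text{proét}}}$ is an equivalence can be checked over the cover $k^s$.

The ind-étale $k^s$-algebras are the rings $C(T,k^s)$. For a $k^s$-algebra $W$ we have $\operatorname{Hens}_kW=C(\pi_0W,k^s)$. So on $k^s$-algebras, $G_P=Y\circ\pi_0$ for the condensed anima $Y(T)=P(C(T,k^s))$. The unit is therefore an equivalence if and only if
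$$Y(T)\longrightarrow Y_\tau(C(T,k^s))\tag{2}$$
is an equivalence for every profinite set $T$.

### Proof of Theorem B

(1) If $k$ is perfect, then $C(T,k^s)\in\mathcal Z$, and (2) is an equivalence by Proposition 5.

In general, $\operatorname{Spec}C(T,\bar k)\to\operatorname{Spec}C(T,k^s)$ is faithfully flat. Its diagonal is a surjective closed immersion, hence a v-cover. So it is a local equivalence when $\tau\supseteq v$, and we may apply Proposition 5 to $C(T,\bar k)$.

(2) If $k$ is separably closed, then $\mathrm{Sh}(k_{\text{proét}})=\mathrm{Cond}(\mathrm{Ani})$. The v-sheaves and the $\Pi$-sheaves form full subcategories of $\mathrm{Sh}_{\rm fpqc}(k)$ closed under limits. By part (1), the stated functors are fully faithful and left exact. By equation (1), they agree with Gregoric's functor on condensed sets.

Conversely, let $\Psi$ be a fully faithful, left exact extension. Let $L/k$ be a finite Galois extension with group $\Gamma$. The pointed stack $\Psi(B\Gamma)$ has loop group $\Gamma$, so the fpqc classifying stack of $\Gamma$ is a subobject of it. Thus $H^1_{\rm fpqc}(k,\Gamma)$ injects into
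$$\pi_0\big(\Psi(B\Gamma)(k)\big)=\pi_0\operatorname{Map}(*,B\Gamma)=*.$$
The torsor $\operatorname{Spec}L$ is therefore trivial, and $L=k$. ∎

### Proof of Theorem C

We first bound the difference between the fpqc and v-sheafifications.

**Lemma 7.** *Let $R$ be a ring and let $P\in\mathrm{Sh}(R_{\text{proét}})$ be $n$-truncated, with $n\geq0$. Then $w:P_{\rm fpqc}\to P_v$ is $(n-2)$-truncated.*

*Proof.* We use induction on $n$, for all $R$ at once. The case $n=0$ is equation (1).

Let $n\geq1$ and $x,y\in P_{\rm fpqc}(B)$. We must show that the map of path sheaves $\operatorname{Path}(x,y)\to\operatorname{Path}(wx,wy)$ is $(n-3)$-truncated. This is fpqc-local on $B$, so we may assume that $x$ and $y$ come from $P(H)$, where $H=\operatorname{Hens}_RB$.

Let $Q$ be their path sheaf on $H_{\text{proét}}$. It is $(n-1)$-truncated. By left exactness, the map in question is the restriction of $Q_{\rm fpqc}\to Q_v$ to $B$-algebras. The inductive hypothesis applies. ∎

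Now let $k$ be separably closed. By Theorem B, the composite
$$\operatorname{Map}(X,Y)\to\operatorname{Map}(X_{\rm fpqc},Y_{\rm fpqc})\to\operatorname{Map}(X_v,Y_v)$$
is an equivalence. This gives the retraction. Case (b) follows from Proposition 6, since a discrete anima is a colimit of points.

For (a), we must show that (2) is an equivalence for $\tau=\mathrm{fpqc}$. By Lemma 1, the class of $Y$ with this property is closed under small limits. By Theorem B, it suffices to show that $Y_{\rm fpqc}(A)\to Y_v(A)$ is an equivalence for $A=C(T,k)$, when $Y$ is $\pi$-finite or $2$-truncated.

If $Y$ is $\pi$-finite, the arc-descent theorem of [HHW] says that the constant étale sheaf with value $Y$ is an arc-hypersheaf, and in particular a v-sheaf. It therefore equals both $Y_{\rm fpqc}$ and $Y_v$.

Suppose $Y$ is $2$-truncated. Fix $s\in Y_v(A)$. Let $E$ and $E'$ be the fibres over $s$ of $Y_{\rm fpqc}\to Y_v$ and $Y\circ\pi_0\to Y_v$, regarded as presheaves on $A$-algebras. By Lemma 7, $E$ is an fpqc sheaf of sets. By Theorem B and Proposition 5, $E'(A)$ is contractible, and so is $E'(C)$ for every $A$-algebra $C\in\mathcal Z$.

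Let $e\in E(A)$ be the image of $E'(A)$, and let $e_1\in E(A)$ be arbitrary. The map $E'\to E$ is an fpqc-local equivalence, so $e_1$ lifts to $E'(C)$ for some faithfully flat $A\to C$. Since $A$ is absolutely flat, we may take $C\in\mathcal Z$, as in the proof of Proposition 5. Then $e_1$ and $e$ agree over $C$, so $e_1=e$. Thus $E(A)$ is a point, which proves (a).

Finally, for an arbitrary field, the assertion about $2$-truncated pro-étale sheaves follows from the reduction to (2) at the start of this section. ∎

## 7. Proof of Theorem D

The sheaf $\mathbf R_{\rm fpqc}$ is $B\mapsto C(|\operatorname{Spec}B|,\mathbf R)$. Indeed, this functor is an fpqc sheaf, because faithfully flat maps of affine schemes are topological quotient maps. It agrees with $C(\pi_0B,\mathbf R)$ for w-contractible $B$, because a continuous real function on a local scheme is constant. By equation (1), it is also $\mathbf R_\tau$ for every $\tau\subseteq v$.

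First Čech cohomology injects into $H^1$. So it suffices to construct a faithfully flat map $A\to B$ and a continuous real cocycle on $\operatorname{Spec}(B\otimes_AB)$ that is not a coboundary.

**Step 1: the rings.** Let $K=\mathbf C(x,t)$. For $r\in[0,1]$, let $v_r$ be the monomial valuation with $v_r(x)=1$ and $v_r(t)=r$. Put $v=\min_rv_r$, and let $L$ be the completion of $K$ for the submultiplicative norm $e^{-v}$.

Each $e^{-v_r}$ extends to a multiplicative seminorm on $L$. For $f\in L$, the function $r\mapsto e^{-v_r(f)}$ is continuous, being a uniform limit of continuous functions. Its maximum is the norm of $f$. In particular, $f=0$ if $v_r(f)=\infty$ for all $r$. Since $[0,1]$ is connected, it also follows that the only idempotents of $L$ are $0$ and $1$.

Put
$$A_0=\mathbf C+\{f\in K:v(f)>0\},\qquad B=\mathbf C+\{f\in L:v(f)>0\}.$$
Both rings are local, with residue field $\mathbf C$ and maximal ideal $\sqrt{(x)}$. We have $A_0[1/x]=K$ and $B[1/x]=L$. The inclusions $\{v>n\}\subseteq x^nB\subseteq\{v\geq n\}$ show that $B$ is the $x$-adic completion of $A_0$. In particular, $B$ is henselian.

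Let $A$ be the henselization of $A_0$. It is strictly henselian and $x$-torsion-free. The local map $A\to B$ is an isomorphism modulo every power of $x$. The ring $A[1/x]$ is ind-étale over $K$, hence absolutely flat.

It follows that $\operatorname{Tor}^A_{>0}(M,B)=0$ when $M$ is $x$-power torsion, and also when $x$ acts invertibly on $M$. For $x$-torsion-free $M$, the same vanishing follows from the sequence
$$0\to M\to M[1/x]\to M[1/x]/M\to0.$$
So it holds for all $M$, and $A\to B$ is faithfully flat.

The absolutely flat ring $A[1/x]$ now embeds in $L$, so it has no nontrivial idempotents and is a field. Thus $A$ is a domain with exactly two primes.

**Step 2: cutoff functions.** For rationals $0<a<b<1$, we construct $\alpha_{ab}\in L$ such that
$$v_r(1-\alpha_{ab})=\infty\ \text{ for }r\leq a,\qquad v_r(\alpha_{ab})=\infty\ \text{ for }r\geq b.\tag{3}$$

Choose a strictly increasing sequence $(c_n)_{n\in\mathbf Z}$ of rationals in $(a,b)$. Choose positive integers $N_n$ with $N_nc_n\in\mathbf Z$ and
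$$N_n\min(c_n-c_{n-1},\,c_{n+1}-c_n)\geq|n|+1.$$
Put $e_n=t^{N_n}/(t^{N_n}+x^{N_nc_n})$. Then
$$v_r(e_n)=N_n\max(r-c_n,0),\qquad v_r(1-e_n)=N_n\max(c_n-r,0).$$
Consequently $v\big(e_n(1-e_{n+1})\big)\geq1+\min(|n|,|n+1|)$. So the products
$$u=\prod_{n\geq0}e_n,\qquad w=\prod_{n\leq0}(1-e_n)$$
converge in $L$, with $v(u-e_0)\geq1$ and $v(w-(1-e_0))\geq1$. Hence $u+w$ is a unit. The formulas also give $v_r(u)=\infty$ for $r\geq b$, and $v_r(w)=\infty$ for $r\leq a$. Thus $\alpha_{ab}=u/(u+w)$ satisfies (3).

**Step 3: a real function on $\operatorname{Spec}L$.** By (3), $\alpha_{ab}(1-\alpha_{a'b'})=0$ whenever $b\leq a'$. For a prime $\mathfrak p$ of $L$, define
$$\varphi(\mathfrak p)=\inf\big(\{1\}\cup\{b:\alpha_{ab}(\mathfrak p)\neq0\text{ for some }a\}\big).$$
Then
$$\varphi(\mathfrak p)<a\ \Rightarrow\ \alpha_{ab}(\mathfrak p)=1,\qquad \varphi(\mathfrak p)>b\ \Rightarrow\ \alpha_{ab}(\mathfrak p)=0.\tag{4}$$

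If $\varphi(\mathfrak p)<a<b$, then $\{\alpha_{ab}\neq0\}$ is a neighbourhood of $\mathfrak p$ on which $\varphi\leq b$. If $a<b<\varphi(\mathfrak p)$, then $\{\alpha_{ab}\neq1\}$ is a neighbourhood of $\mathfrak p$ on which $\varphi\geq a$. So $\varphi$ is continuous. By (3), it takes the value $r$ at the prime $\{v_r=\infty\}$, so it is not constant.

**Step 4: the cocycle.** On $\operatorname{Spec}(B\otimes_AB)$, with projections $p_1,p_2$, define
$$c=\begin{cases}\varphi\circ p_1-\varphi\circ p_2&\text{where }x\neq0,\\0&\text{where }x=0.\end{cases}$$
This satisfies the cocycle identity at every point. We check that it is continuous along $x=0$.

Since $K$ is dense in $L$, we can write $\alpha_{ab}=\gamma+x\beta$ with $\gamma\in K$ and $\beta\in B$. Put
$$d_{ab}=x(\beta\otimes1-1\otimes\beta)\in B\otimes_AB.$$
Where $x\neq0$, this equals $\alpha_{ab}\otimes1-1\otimes\alpha_{ab}$. The open set $U_{ab}=\{d_{ab}^2\neq1\}$ contains the locus $x=0$. By (4), it contains no point at which one of $\varphi\circ p_1,\ \varphi\circ p_2$ is less than $a$ and the other is greater than $b$.

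Hence, for $N\geq3$, we have $|c|\leq2/N$ on the intersection of the sets $U_{j/N,(j+1)/N}$ for $1\leq j\leq N-2$. This proves continuity.

Since $A[1/x]$ is a field, every pair of primes of $L$ lifts to a prime of $L\otimes_{A[1/x]}L$. As $\varphi$ is not constant, $c\neq0$. On the other hand, $B$ is local, so continuous real functions on $\operatorname{Spec}B$ are constant and every coboundary is zero. Therefore $H^1_\tau(\operatorname{Spec}A,\mathbf R_\tau)\neq0$.

Finally, let $Y$ be the classifying condensed anima of $\mathbf R$. We have shown that $Y_\tau(A)$ is disconnected. But $Y(*)$ is connected, and since $A$ is w-contractible, $Y(*)$ is also the value on $A$ of the pro-étale pullback of $Y$. So neither pullback functor is fully faithful on $1$-truncated objects. ∎

## References

[BH] C. Barwick and P. Haine, *Pyknotic objects, I. Basic notions*, arXiv:1904.09966.

[BS] B. Bhatt and P. Scholze, *The pro-étale topology for schemes*, Astérisque 369 (2015), 99–201.

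[G] R. Gregoric, *Stone duality between condensed mathematics and algebraic geometry*, arXiv:2401.02568.

[H+] P. Haine, T. Holzschuh, M. Lara, C. Mair, L. Martini and S. Wolf, *The condensed homotopy type of a scheme*, with an appendix by B. Zavyalov, arXiv:2510.07443.

[HHW] P. Haine, T. Holzschuh and S. Wolf, *Nonabelian basechange theorems & étale homotopy theory*, arXiv:2304.00938.

[HTT] J. Lurie, *Higher Topos Theory*, Annals of Mathematics Studies 170, Princeton University Press, 2009.

[LM] D. Lahoti and D. Manam, *Cohomology theories in the moduli of ring stacks*, arXiv:2510.09582.

[Ry] D. Rydh, *Submersions and effective descent of étale morphisms*, Bull. Soc. Math. France 138 (2010), 181–230.
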